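\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=26mm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\Srad}{\mathcal{S}_{\mathrm{rad}}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Multiple sampling and interpolation for the Fourier transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We find the critical Beurling density for recovering a radial function from samples, with derivatives, of the function and its Fourier transform. At the critical density, we show that the known Fourier interpolation theorems of orders one and two have no analogue of order three in odd dimensions.
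\end{abstract}
\maketitle

\section{Introduction}

\subsection{Results and context}
Write a radial Schwartz function on $\R^d$ as $f(x)=f^\flat(|x|^2)$. Given $k\in\N$ and $a>0$, consider the data
\begin{equation}\label{eq:data}
\partial^j f^\flat(an),\qquad \partial^j \hat f^\flat(an),\qquad n\ge0,\quad 0\le j<k,
\end{equation}
that is, the derivatives of order less than $k$ of $f$ and $\hat f$ at the radii $\sqrt{an}$. Radchenko and Viazovska \cite{RV} recovered $f$ from these data for $a=k=1$ and $d=1$; see \cite{St} for higher dimensions. Cohn, Kumar, Miller, Radchenko and Viazovska \cite{CKMRV} did so for $a=k=2$ and $d=8,24$. In \cite{RV} and \cite{CKMRV}, taking data is an isomorphism onto a closed space of rapidly decreasing sequences. In particular, for some $N$ there is a \emph{sampling inequality}
\begin{equation}\label{eq:samp}
\norm{f}_\infty\le C\sup_{n\ge0,\ j<k}(1+n)^N\big(|\partial^j f^\flat(an)|+|\partial^j \hat f^\flat(an)|\big).
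\end{equation}
Equivalently, there is an interpolation formula whose basis functions have polynomially bounded supremum norms.

It is asked in \cite[Section 7]{CKMRV} whether the pattern continues, with $a=k$ for every $k$. The known proofs use modular forms for the group generated by $\tau\mapsto\tau+2/k$ and $\tau\mapsto-1/\tau$. This group is not discrete when $k\ge3$.

Other nodes have been studied by analytic methods, starting with \cite{RS}. The closest earlier result is due to Kulikov, Nazarov and Sodin \cite{KNS}. For even functions on the line, it gives uniqueness and sampling when the gaps between consecutive squared nodes stay below a number less than $1$, and non-uniqueness when they stay above a number greater than $1$. (Asymmetric nodes are also treated in \cite{KNS}, and non-radial functions in \cite{Adve}.) As this is a condition on each single gap, it gives no credit for derivatives, and yields \eqref{eq:samp} only for $a<1$. On the other hand, Kulikov's lower bound for the number of nodes in an interpolation formula \cite{Ku} points to $a=k$ as the threshold.

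In this article we prove the following, in every dimension and for every $k$: \emph{\eqref{eq:samp} holds if $a<k$, and the data \eqref{eq:data} do not determine $f$ if $a>k$.} More generally, we replace the gap conditions by Beurling densities, for arbitrary nodes with bounded multiplicities. We then turn to $a=k$ and show that the pattern does not continue: \emph{for $a=k=3$ and $d$ odd, \eqref{eq:samp} fails for every $N$}, even if finitely many further measurements are allowed. To our knowledge these results are new.

Our counterexample rules out an interpolation theorem like those of \cite{RV,CKMRV}. It does not decide the weaker question of whether the data with $a=k\ge3$ determine every radial Schwartz function; we prove this only for functions with Gaussian decay. We also leave open the validity of \eqref{eq:samp} for $a=k=3$ with $d$ even, and for $a=k\ge4$.

\subsection{Motivation}
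Multiple zeros arise naturally in linear programming bounds for sphere packings, where an optimal function must vanish at prescribed radii without changing sign. Theorem A below limits the number of such zeros. If $f=\pm\hat f\ne0$ has double zeros at radii whose squares form a separated sequence, then that sequence has lower density at most $1/2$. The eigenfunctions in \cite{Vi} attain this value.

Parts of our argument resemble the study of multiple sampling in Fock spaces by Escudero, Haimi and Romero \cite{EHR}. They exchange a multiple node for nearby nodes of the same total multiplicity, which preserves the density, and then absorb the resulting error. A similar exchange can be considered for the Fourier transform. Away from the critical density it is harmless. At the critical density the error can be absorbed in norms with exponential weights, but in general not in norms with polynomial weights.

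\subsection{Organization and technical overview}
Section \ref{sec:def} states the main results. In Section \ref{sec:dd} we derive a sampling inequality whose constant is unaffected when multiple nodes are split. In Section \ref{sec:suf} we localize it to prove Gaussian decay, and conclude with the indicator function. This two-step strategy is that of \cite{KNS}, where the first step rests on Wirtinger's inequality. Section \ref{sec:nec} treats low densities.

Section \ref{sec:crit} deals with $a=k$. We use generating functions as in \cite{RV,CKMRV}, but no modular forms. Splitting each node into $k$ equally spaced simple nodes turns the functional equation of the generating function into a two-term relation, up to an error that we absorb. (A related iteration of $\tau\mapsto-1/\tau$ and translations appears in \cite{HM}.) This gives an interpolation theorem for exponentially decaying data. For $k=3$ and $d$ odd, the error feeds back into the two-term relation at a resonant frequency, and we use this to build the counterexample. The proofs are assembled in Section \ref{sec:main}. The appendix records a formula for chirps.

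\section{Definitions and main results}\label{sec:def}

\subsection{Notation}
We let $\hat f(\xi)=\int f(x)e^{-2\pi i x\cdot\xi}dx$ and denote by $\Srad$ the space of radial Schwartz functions on $\R^d$. On this space the Fourier transform is an involution that commutes with complex conjugation. Put $w=d/2$. For $\tau$ in the upper half-plane $\bH$, the Gaussian $g_\tau(x)=e^{\pi i\tau|x|^2}$ satisfies
\[
\hat g_\tau=(\tau/i)^{-w}g_{-1/\tau}.
\]
The positive constants $C,c$, and those implied by $\lesssim$, may depend on $d$, $k$ and the nodes.

\subsection{Sequences with multiplicity}
A \emph{sequence of order $k$} is a non-decreasing sequence $\Lambda=(\lambda_n)_{n\ge0}$ in $[0,\infty)$ with $\inf_n(\lambda_{n+k}-\lambda_n)>0$. Repeated terms are multiple nodes. We measure a function $\varphi$ on $\Lambda$ through its divided differences:
\[
|\varphi|_{\Lambda,n}:=\max_{0\le j<k}\big|\varphi[\lambda_n,\dots,\lambda_{n+j}]\big|.
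\]
These numbers all vanish exactly when $\varphi$ vanishes on $\Lambda$ with multiplicities. They depend continuously on the nodes, also when nodes merge or split. We use the same notation for sequences indexed by $\Z$.

\subsection{Sampling pairs}
For two sequences $\Lambda=(\lambda_n)$ and $M=(\mu_n)$ of order $k$, let
\[
[f]_N:=\sup_n(1+\lambda_n)^N|f^\flat|_{\Lambda,n}+\sup_n(1+\mu_n)^N|\hat f^\flat|_{M,n}.
\]
We call $(\Lambda,M)$ a \emph{sampling pair} if there is $N$ such that $\norm f_\infty\lesssim[f]_N$ for all $f\in\Srad$. By the Hahn--Banach theorem, this means that $f(x)$ is a series in the divided differences of $f^\flat$ and $\hat f^\flat$, with coefficients that are bounded, uniformly in $x$, by a power of the node.

Let $\Lambda_{a,k}$ be the sequence $0,a,2a,\dots$ with each term repeated $k$ times. For $\Lambda=M=\Lambda_{a,k}$, the quantity $[f]_N$ is comparable to the right-hand side of \eqref{eq:samp}.

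\subsection{Beurling densities}
Counting terms with repetitions, we set
\[
D^-(\Lambda)=\liminf_{L\to\infty}\inf_{t\ge0}\frac{\#(\Lambda\cap[t,t+L])}{L},\qquad
D^+(\Lambda)=\limsup_{L\to\infty}\sup_{t\ge0}\frac{\#(\Lambda\cap[t,t+L])}{L}.
\]
Thus $D^\pm(\Lambda_{a,k})=k/a$. If $D<D^-(\Lambda)$, there is $K$ such that every interval $I\subset[0,\infty)$ contains at least $D|I|-K$ terms of $\Lambda$.

\subsection{Main results}
In the first two theorems, $d$ and $k$ are arbitrary and $\Lambda,M$ are sequences of order $k$.

\begin{theoremA}
If $D^-(\Lambda)D^-(M)>1$, then $(\Lambda,M)$ is a sampling pair.
\end{theoremA}

\begin{theoremB}
If $D^+(\Lambda)D^+(M)<1$, then the functions $f\in\Srad$ with $[f]_0=0$ form a space of infinite dimension.
\end{theoremB}

\begin{theoremC}
Let $\Lambda=M=\Lambda_{k,k}$.
\begin{enumerate}
\item[(i)] Let $d$ and $k$ be arbitrary. There is $C_0>0$ such that every family of data that is absolutely summable with weight $e^{C_0\sqrt n}$, and satisfies finitely many fixed linear conditions, is attained by some $f\in\Srad$. Moreover, if $[f]_0=0$ and $|f(x)|+|\hat f(x)|\le Ce^{-c|x|^2}$ for some $C,c>0$, then $f=0$.
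\item[(ii)] Let $k=3$ and let $d$ be odd. Then $(\Lambda,M)$ is not a sampling pair. In fact, there is no $N$ for which $\norm f_\infty\lesssim[f]_N$ holds on a subspace of $\Srad$ of finite codimension.
\end{enumerate}
\end{theoremC}

\section{Divided differences}\label{sec:dd}

The next lemma is a form of Beurling's sampling theorem, and we prove it by his method of weak limits \cite{Be}; compare \cite{GRS}. What matters is that the constant does not distinguish a multiple node from a cluster of simple ones.

\begin{lemma}\label{lem:samp}
Let $\rho,D,K>0$ and $0<\sigma<D/2$. Let $X=(x_n)_{n\in\Z}$ be non-decreasing, with $x_{n+k}-x_n\ge\rho$ and $\#(X\cap I)\ge D|I|-K$ for all closed intervals $I$. Then, for $h\in H^k(\R)$,
\[
\norm h_2^2\le C\sum_n|h|_{X,n}^2+C\int_{|\xi|>\sigma}|\xi|^{2k}|\hat h(\xi)|^2d\xi,
\]
where $C$ depends only on $k,\rho,D,K,\sigma$.
\end{lemma}

\begin{proof}
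The gaps of $X$ are at most $(K+2)/D$. Hence the mean value bound for divided differences and the Leibniz rule give
\begin{equation}\label{eq:dd}
\sum_n|h|_{X,n}^2\le C\norm h_{H^k}^2,\qquad
|hg|_{X,n}\le C|h|_{X,n}\norm g_{C^{k-1}[x_n,x_{n+k-1}]}.
\end{equation}

Fix $\sigma<\sigma'<D/2$. We claim that $\norm h_\infty\le C\sup_n|h|_{X,n}$ for bounded $h$ with spectrum in $[-\sigma',\sigma']$. Otherwise, after translating, we find admissible sequences $X^\nu$ and functions $h_\nu$ with $\norm{h_\nu}_\infty=1$, $|h_\nu(0)|\ge1/2$ and $\sup_n|h_\nu|_{X^\nu,n}\to0$. After reindexing and passing to a subsequence, $X^\nu$ converges termwise to an admissible sequence $X$. Also, $h_\nu$ converges locally uniformly to an entire function $h$ with $h(0)\neq0$ and $|h(z)|\le e^{2\pi\sigma'|\Im z|}$. Nodes may merge in the limit, but at most $k$ at a time, so $h$ vanishes on $X$ with multiplicities. Jensen's formula on $|z|\le r$ gives $2Dr-O(\log r)\le4\sigma'r$, which is false for large $r$.

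Now let $h\in L^2$ have spectrum in $[-\sigma,\sigma]$. Take a Schwartz function $\kappa$ with $\kappa(0)=1$ and spectrum in $[\sigma-\sigma',\sigma'-\sigma]$. The claim, applied to $h\,\kappa(\cdot-x)$, and \eqref{eq:dd} give
\[
|h(x)|^2\le C\sum_n(1+|x-x_n|)^{-2}|h|_{X,n}^2 .
\]
Integration in $x$ proves the lemma for such $h$. In general, split $\hat h$ at $\pm\sigma$ and apply the first estimate in \eqref{eq:dd} to the high-frequency part.
\end{proof}

Let $PW_\theta$ be the space of functions in $L^2(\R)$ with spectrum in $[-\theta/2,\theta/2]$. If $D^+(\Lambda)<\theta$, the divided differences of the exponentials $e^{2\pi i\lambda\xi}$, formed over the clusters of $\Lambda$, are a Riesz sequence in $L^2(-\theta/2,\theta/2)$ \cite{AM}; see also \cite{BKL}. We need the dual statement.

\begin{lemma}\label{lem:int}
Let $\Lambda$ have order $k$ and $D^+(\Lambda)<\theta$. There is a bounded linear operator $I_\Lambda:H^k(0,\infty)\to PW_\theta$ such that $I_\Lambda g-g$ vanishes on $\Lambda$ with multiplicities. The space $Z_\Lambda$ of functions in $PW_\theta$ that vanish on $\Lambda$ with multiplicities has infinite dimension.
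\end{lemma}

The last assertion follows by adding a sparse sequence of negative nodes.

\section{Sufficient conditions for sampling}\label{sec:suf}

\subsection{Decay}

\begin{prop}\label{prop:mom}
Suppose that $D^-(\Lambda)>1$ and $D^-(M)>1$. There is $C$ such that, for every sufficiently large $s\in\N$, there are $N$ and $C_s$ with
\begin{equation}\label{eq:mom}
\int_{\R^d}|x_1|^{2s}\big(|f|^2+|\hat f|^2\big)\,dx\le(Cs)^s\norm f_2^2+C_s[f]_N^2,\qquad f\in\Srad.
\end{equation}
\end{prop}

\begin{proof}
\noindent{\bf Step 1.} \emph{(Nodes on a line).}
Choose $1<D<\min\{D^-(\Lambda),D^-(M)\}$ and $0<\delta<1/4$ with $1+2\delta<(1-2\delta)D$. For large $R$ and $x'\in\R^{d-1}$, put
\[
g(y)=f(y/R,x')=f^\flat\big(y^2/R^2+|x'|^2\big),\qquad I_R=[(1-2\delta)R^2,3R^2].
\]
On $I_R$, the derivative of $y\mapsto y^2/R^2$ lies between $2(1-2\delta)$ and $6$. Consider the points $y_n=R(\lambda_n-|x'|^2)^{1/2}$ that belong to $I_R$, and continue them outside $I_R$ by arithmetic progressions of density $D_1=2(1-2\delta)D$. The resulting sequence $X$ satisfies the hypotheses of Lemma \ref{lem:samp} with density $D_1$ and $\sigma=1+2\delta$. The parameters do not depend on $R$ or $x'$.

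If $y_n,\dots,y_{n+k-1}$ all lie in $I_R$, then $|g|_{X,n}\lesssim|f^\flat|_{\Lambda,n}$. Indeed, in computing $|g|_{X,n}$ we may replace $f^\flat$ by its Newton polynomial at $\lambda_n,\dots,\lambda_{n+k-1}$, whose coefficients are bounded by $|f^\flat|_{\Lambda,n}$. There are $O(R^2)$ such indices, and each has $\lambda_n\ge R^2/4+|x'|^2$.

\smallskip
\noindent{\bf Step 2.} \emph{(Localization).}
Let $\omega$ be the convolution of $R^{-1}e^{-\pi y^2/R^2}$ with the indicator function of $[(1-\delta)R^2,\frac52R^2]$. Then $\omega\ge1/2$ on $[R^2,2R^2]$. Its derivatives of order at most $k$ are bounded, and they are $O(e^{-cR^2})$ within a bounded distance of $\R\setminus I_R$. Moreover,
\[
\int_{|\eta|>\delta}(1+|\eta|)^k|\hat\omega(\eta)|\,d\eta\lesssim e^{-cR^2}.
\]
Write $g=g_0+g_1$, where $\hat g_0$ is the restriction of $\hat g$ to $|\eta|\le1+\delta$, and apply Lemma \ref{lem:samp} to $h=\omega g$. The high-frequency integral is $\lesssim\norm{g_1}_{H^k}^2+e^{-cR^2}\norm g_2^2$. By \eqref{eq:dd}, the same bound holds for the sum over the indices not covered by Step 1. Therefore
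\[
\int_{R^2}^{2R^2}|g|^2\le C\int_{|\eta|>1+\delta}|\eta|^{2k}|\hat g|^2+Ce^{-cR^2}\norm g_2^2+\frac{C_NR^2\,[f]_N^2}{(R^2+|x'|^2)^{2N}}.
\]
We divide by $R$, integrate in $x'$ and use Plancherel's theorem. For $4N>d$ and $R\ge R_0$, this gives
\begin{equation}\label{eq:tail}
\int_{R<|x_1|<2R}|f|^2\le C\int_{|\xi_1|>(1+\delta)R}\Big(\frac{|\xi_1|}R\Big)^{2k}|\hat f|^2+Ce^{-cR^2}\norm f_2^2+C_NR^{d-4N}[f]_N^2 .
\end{equation}

\smallskip
\noindent{\bf Step 3.} \emph{(Absorption).}
Let $s\ge2k$ and $4N>2s+d$. Multiply \eqref{eq:tail} by $2sR^{2s-1}$ and integrate over $R\ge R_0$. Adding the trivial bound for $|x_1|\le2R_0$, we obtain
\[
\int|x_1|^{2s}|f|^2\le C(1+\delta)^{-2s}\int|\xi_1|^{2s}|\hat f|^2+(Cs)^s\norm f_2^2+C_s[f]_N^2,
\]
with $C$ independent of $s$. The same estimate holds with $f$ and $\hat f$ exchanged. We add the two, and absorb the first terms on the right once $C(1+\delta)^{-2s}\le1/2$.
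\end{proof}

\subsection{Uniqueness}

\begin{prop}\label{prop:gauss}
Suppose that $D^-(\Lambda)\ge1$ and $D^-(M)\ge1$. If $f\in\Srad$ satisfies $[f]_0=0$ and $|f(x)|+|\hat f(x)|\le Ce^{-c|x|^2}$ for some $C,c>0$, then $f=0$.
\end{prop}

\begin{proof}
Assume that $f\ne0$. Let $\alpha$ be the supremum of those $\alpha'$ for which $f(x)e^{\pi\alpha'|x|^2}$ is bounded. By symmetry, we may assume that the corresponding number for $\hat f$ is at least $\alpha$. By Hardy's uncertainty principle, $0<\alpha\le1$. Fourier inversion shows that $f^\flat$ is entire and that, for each $\alpha'<\alpha$,
\[
|f^\flat(t)|\le C_{\alpha'}e^{\pi(\Im\sqrt t)^2/\alpha'}=C_{\alpha'}e^{\pi(|t|-\Re t)/(2\alpha')}.
\]
The indicator $h(\theta)=\limsup_{r\to\infty}r^{-1}\log|f^\flat(re^{i\theta})|$ thus satisfies
\[
h(0)=-\pi\alpha,\qquad h(\theta)\le\frac{\pi(1-\cos\theta)}{2\alpha}.
\]
Let $\tan(\theta_0/2)=\alpha$ and $\gamma=1-\alpha^2/2$. At $\theta=\pm\theta_0$, the last bound equals $\pi(-\alpha\cos\theta_0+\gamma\sin\theta_0)$. By the trigonometric convexity and the uniform upper estimate for indicators \cite[Lecture 8]{Le},
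\[
\log|f^\flat(t)|\le\pi(-\alpha\Re t+\gamma|\Im t|)+o(|t|),\qquad|\arg t|\le\theta_0.
\]
Fix $\gamma<D<1$ and $0<\eta<\sin\theta_0$. Apply Jensen's formula on the disk with center $t>0$ and radius $\eta t$. For $r\le\eta t$, at least $2Dr-K$ zeros lie within distance $r$ of $t$. Hence
\[
\log|f^\flat(t)|\le-\pi\alpha t+2\gamma\eta t-2D\eta t+o(t),
\]
which contradicts $h(0)=-\pi\alpha$.
\end{proof}

\section{Necessary conditions for sampling}\label{sec:nec}

\begin{prop}\label{prop:nec}
If $D^+(\Lambda)<1$ and $D^+(M)<1$, then $\{f\in\Srad:[f]_0=0\}$ has infinite dimension.
\end{prop}

\begin{proof}
Choose $\theta<1$ larger than both densities, and $\eta>0$ with $\theta^2+\eta^2<1$. For $\psi(t)=\int_{-\theta}^\theta\Psi(s)e^{\pi ist}ds\in PW_\theta$, define
\[
T\psi(x)=e^{-\pi\eta|x|^2}\psi(|x|^2)=\int_{-\theta}^\theta\Psi(s)g_{s+i\eta}(x)\,ds,\qquad
Q\psi(t)=e^{\pi\eta t}\big(\widehat{T\psi}\big)^\flat(t).
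\]
Then $T\psi\in\Srad$. For $|s|\le\theta$ we have $\Im(-1/(s+i\eta))\ge\eta/(\theta^2+\eta^2)>\eta$. So each derivative of $Q\psi$ is $O(\norm\psi_2e^{-ct})$ for $t\ge0$, and $Q:PW_\theta\to H^k(0,\infty)$ is compact.

With the notation of Lemma \ref{lem:int}, the operator
\[
(\psi_1,\psi_2)\mapsto(\psi_1+I_\Lambda Q\psi_2,\ \psi_2+I_MQ\psi_1)
\]
is therefore Fredholm on $PW_\theta\times PW_\theta$. The preimage of $Z_\Lambda\times\{0\}$ has infinite dimension. For $(\psi_1,\psi_2)$ in this preimage, let $f=T\psi_1+\widehat{T\psi_2}$. Then
\[
e^{\pi\eta t}f^\flat=\psi_1+Q\psi_2,\qquad e^{\pi\eta t}\hat f^\flat=\psi_2+Q\psi_1,
\]
so $[f]_0=0$. If $f=0$, then $\psi_1$ and $\psi_2$ decay exponentially on the positive axis. A non-zero function in $PW_\theta$ has a convergent logarithmic integral, so $\psi_1=\psi_2=0$. Thus $(\psi_1,\psi_2)\mapsto f$ is injective.
\end{proof}

\section{The critical density}\label{sec:crit}
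Throughout this section, $\Lambda=M=\Lambda_{k,k}$.

\subsection{Interpolation}
We write $y=\Im\tau$ and fix a sign $\epsilon=\pm1$. Consider the series, convergent on $\bH$, of the form
\begin{equation}\label{eq:A}
A(\tau)=\sum_{j<k}(\pi i\tau)^jA_j(\tau),\qquad A_j(\tau)=\sum_{n\ge0}a_{n,j}e^{\pi ikn\tau}.
\end{equation}
For such $A$, let $\mathcal LA(\tau)=A(\tau)+\epsilon(\tau/i)^{-w}A(-1/\tau)$ and
\[
\norm A_\beta=\sup_{|\Re\tau|\le1,\ y\le1}|A(\tau)|e^{-\beta/y},\qquad
\Gamma(A)=\sup_{|\tau|\le2}|\mathcal LA(\tau)|e^{-1/(4y)}.
\]
Let $\mathcal A$ be the space of series \eqref{eq:A} with $\norm A_{1/2}<\infty$.

Each $A_j$ has period $2/k$. Inverting a Vandermonde matrix at $k$ points spaced $2/k$ apart, we get $|A_j(\tau)|\lesssim\norm A_{1/2}e^{1/(2y)}$ for $y\le1$. The maximum principle extends this to $y\ge1$. Consequently, for some $C_0$,
\begin{equation}\label{eq:Abound}
|A(\tau)|\lesssim(1+|\tau|)^{k-1}e^{1/(2y)}\norm A_{1/2}\quad(\tau\in\bH),\qquad
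|a_{n,j}|\lesssim e^{C_0\sqrt n}\norm A_{1/2}.
\end{equation}
The second bound is Cauchy's estimate at height $(n+1)^{-1/2}$.

The multiplicities are encoded in the identity
\begin{equation}\label{eq:split}
A(u-1)+(-1)^kA(u+1)=-\sum_{0<m<k}(-1)^m\binom km A\Big(u-1+\frac{2m}k\Big).
\end{equation}
If each node is split into $k$ simple nodes with unit spacing and the same center, the corresponding identity is \eqref{eq:split} with zero on the right. We treat the right-hand side as the error made by splitting.

\begin{lemma}\label{lem:gain}
There is $\beta<1/2$ such that $\norm A_\beta\lesssim\norm A_{1/2}+\Gamma(A)$ for all $A\in\mathcal A$.
\end{lemma}

\begin{proof}
Normalize $\norm A_{1/2}+\Gamma(A)=1$. The letter $\beta$ denotes a number in $[1/4,1/2)$, independent of $A$, which may increase from line to line.

\smallskip
\noindent{\bf Step 1.} \emph{(Away from $\pm1$).}
Let $|\tau|\le r<1$. Since $\Im(-1/\tau)=y/|\tau|^2$, the definition of $\mathcal L$ and \eqref{eq:Abound} give
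\begin{equation}\label{eq:inner}
|A(\tau)|\lesssim e^{1/(4y)}+y^{-w-k}e^{r^2/(2y)}\lesssim e^{\beta/y},
\end{equation}
where $\beta$ and the constant depend on $r$. In particular, the right-hand side of \eqref{eq:split} is $O(e^{\beta/\Im u})$ for $|u|\le1/(2k)$.

\smallskip
\noindent{\bf Step 2.} \emph{(A difference equation).}
Put $u=-1/z$ and $q(z)=|z|^2/\Im z=1/\Im u$. Define $h(z)=z^{-w}A(-1-1/z)$ for $z\in\bH$. Since $1+u=(z-1)/z$ and $-1/(1+u)=-1-1/(z-1)$, we have
\[
z^{-w}A(1+u)=-\epsilon e^{\pi iw/2}h(z-1)+O\big(e^{q(z)/4}\big),\qquad|z|\ge2k.
\]
Together with \eqref{eq:split} and Step 1, this yields
\begin{equation}\label{eq:diff}
h(z)=\chi h(z-1)+\varrho(z),\qquad|\varrho(z)|\lesssim e^{\beta q(z)},\qquad|z|\ge2k,
\end{equation}
where $\chi=\epsilon(-1)^ke^{\pi iw/2}$. By \eqref{eq:Abound}, we also have the a priori bound $|h(z)|\lesssim e^{q(z)/2}$ for $|z|\ge1$.

\smallskip
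\noindent{\bf Step 3.} \emph{(Near $\pm1$).}
As $\chi^8=1$, we can write $\chi=e^{2\pi i\kappa}$ with $0\le\kappa\le7/8$. For $|\Re z|\le1$ and $\Im z\ge2k+1$, let
\[
H(\zeta)=\frac{e^{2\pi i\kappa(z-\zeta)}}{1-e^{2\pi i(z-\zeta)}},\qquad
\Sigma=\{\zeta:|\Re(\zeta-z)|<\tfrac12,\ \Im\zeta>2k\}.
\]
In $\Sigma$ the function $H$ has a single pole, at $z$, with residue $1/(2\pi i)$. On $\partial\Sigma$ it is bounded. For $\Im\zeta\ge\Im z$ it is $O(e^{-\frac\pi4\Im(\zeta-z)})$ on $\partial\Sigma$ and on high cross-sections of $\Sigma$. Since $q(\zeta)=\Im\zeta+O(1)$ on $\Sigma$ and $\pi/4>1/2$, the residue theorem gives $h(z)=\int_{\partial\Sigma}hH$.

The bottom side contributes $O(1)$. Since $H(\zeta-1)=\chi H(\zeta)$, the two vertical sides combine into the integral of $\varrho H$ over the right side. Hence $|h(z)|\lesssim e^{\beta q(z)}$ for these $z$.

Next let $z\in\bH$ be arbitrary with $|z|\ge2(2k+3)$. Move $z$ towards the imaginary axis by unit steps, using \eqref{eq:diff}. The function $q$ decreases along the way. After at most $|z|+1$ steps, we reach either the region just treated or a point $z^*$ with $2k\le|z^*|\le2k+3$. In the second case $q(z^*)\le q(z)/4$, and we use the a priori bound. In both cases $|h(z)|\lesssim|z|e^{\beta q(z)}$.

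Powers of $|z|\le q(z)$ can be absorbed by increasing $\beta$. So $|A(\tau)|\lesssim e^{\beta/y}$ in a fixed neighborhood of $-1$ and, by \eqref{eq:split}, in a fixed neighborhood of $1$. In the rest of the region $|\Re\tau|\le1$, $y\le1$, either \eqref{eq:inner} applies with a fixed $r$, or $y$ is bounded below.
\end{proof}

Let $\mathcal E$ be the space of sequences $e=(e_{n,j})_{n\ge0,\,j<k}$ with $\norm e_*=\sum|e_{n,j}|e^{C_0\sqrt n}<\infty$.

\begin{prop}\label{prop:free}
There is a subspace $\mathcal E_\epsilon\subset\mathcal E$ of finite codimension with the following property. For each $e\in\mathcal E_\epsilon$ there is $f\in\Srad$ such that
\[
\hat f=\epsilon f,\qquad\partial^jf^\flat(kn)=e_{n,j},\qquad|f(x)|\lesssim\norm e_*e^{-c|x|}.
\]
\end{prop}

\begin{proof}
By Montel's theorem, sets that are bounded for $\norm\cdot_\beta$, $\beta<1/2$, are relatively compact in $\mathcal A$. Lemma \ref{lem:gain} then shows that $\mathcal N=\{A\in\mathcal A:\mathcal LA=0\}$ has finite dimension. It also gives
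\begin{equation}\label{eq:dist}
\operatorname{dist}_{\mathcal A}(A,\mathcal N)\lesssim\Gamma(A).
\end{equation}
Indeed, otherwise there is a bounded sequence at distance $1$ from $\mathcal N$ on which $\Gamma\to0$, and a subsequence of it converges to an element of $\mathcal N$.

Put $\langle e,A\rangle=\sum e_{n,j}a_{n,j}$, and let $\mathcal E_\epsilon$ be the annihilator of $\mathcal N$. For $e\in\mathcal E_\epsilon$, \eqref{eq:Abound} and \eqref{eq:dist} give $|\langle e,A\rangle|\lesssim\norm e_*\Gamma(A)$. Let $\Omega=\{\tau\in\bH:|\tau|\le2\}$. If $A$ is a finite sum, then $e^{-1/(4y)}\mathcal LA\in C_0(\Omega)$. By the Hahn--Banach and Riesz theorems, there is a measure $\nu$ on $\Omega$ such that
\[
\int e^{1/(4y)}d|\nu|\lesssim\norm e_*,\qquad\langle e,A\rangle=\int\mathcal LA\,d\nu\quad\text{for all finite sums }A.
\]
Define $f=\int(g_\tau+\epsilon\hat g_\tau)\,d\nu(\tau)$. On $\Omega$ we have
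\[
e^{-1/(4y)}\big(|g_\tau(x)|+|\hat g_\tau(x)|\big)\lesssim y^{-w}e^{-1/(4y)-\pi y|x|^2/4}\lesssim e^{-c|x|},
\]
and similarly for derivatives. So $f\in\Srad$ has the stated decay, and $\hat f=\epsilon f$. Taking $A(\tau)=(\pi i\tau)^je^{\pi ikn\tau}$ gives $\partial^jf^\flat(kn)=e_{n,j}$.
\end{proof}

\subsection{Sampling}
For $\Phi\in\Srad$ and $p>0$, let $E_p\Phi(x)=e^{\pi ip|x|^2}\hat\Phi(x)$, and put $b=d/4$. As shown in the appendix,
\begin{equation}\label{eq:chirp}
\widehat{E_p\Phi}=\overline{E_{1/p}\Psi}\qquad\text{if}\qquad
\overline{\Psi^\flat(s)}=p^we^{\pi i(b-ps)}\Phi^\flat(p^2s).
\end{equation}
For $k=3$, the numbers $p=\frac13,1,3$ are congruent modulo $2/k$ and are permuted by $p\mapsto1/p$. This allows an exact computation.

\begin{prop}\label{prop:fail}
Let $k=3$ and let $d$ be odd. Let $\mathcal S_0\subset\Srad$ have finite codimension, and let $N\in\N$. For each large even $J$ there is $F\in\mathcal S_0$ with
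\[
\norm F_\infty\ge3^{-J^2/4-o(J^2)},\qquad[F]_N\le3^{-J^2+o(J^2)}.
\]
\end{prop}

\begin{proof}
All constants below are independent of $J$.

\smallskip
\noindent{\bf Step 1.} \emph{(A recurrence).}
Fix a small $\eta>0$. For $\sigma\in[1,2]$, put $\delta_m=\eta9^{m-J}\sigma$. Let $\iota=e^{-\pi i(d/2+3)}$. Since $d$ is odd, $\iota=\pm i$. Define functions of $\sigma$ by $U_0=i3^{-J^2}$ and
\begin{align}
\overline{W_m}&=3^{-w}\iota\,e^{-\pi i\delta_m/3}U_{m-1},&&1\le m\le J+1,\label{eq:W}\\
V_m&=-10\big(1-i\cot\tfrac{\pi\delta_m}2\big)\Re W_m,&&1\le m\le J,\label{eq:V}\\
U_m&=9\overline{W_m}-30i\cot\tfrac{\pi\delta_m}2\,\Re W_m,&&1\le m\le J.\label{eq:U}
\end{align}
Set $V_0=W_0=U_{J+1}=V_{J+1}=0$.

Suppose that $|\Re U_{m-1}|\le\frac12|\Im U_{m-1}|$, as is true for $m=1$. Because $\iota=\pm i$ and $\eta$ is small, $|\Re W_m|\ge\frac12|W_m|$. By \eqref{eq:U}, $U_m$ satisfies the same inequality as $U_{m-1}$, and $|U_m|\asymp|U_{m-1}|/\delta_m$. By induction,
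\begin{equation}\label{eq:size}
|U_m|=e^{O(J)}3^{-(J-m)^2},\qquad0\le m\le J.
\end{equation}
The real and imaginary parts of $U_m,V_m,W_m$ extend holomorphically to $|\sigma-\frac32|<1$. There $|\cot(\pi\delta_m/2)|\lesssim9^{J-m}$ for $m\le J$. So these extensions are bounded by $e^{O(J)}3^{-(J-m)^2}$ for $0\le m\le J+1$.

\smallskip
\noindent{\bf Step 2.} \emph{(An eigenfunction).}
Fix a real space $\mathcal V$ of large finite dimension, consisting of real functions $\alpha$ supported in $[1,2]$ with $\norm{\alpha^{(l)}}_\infty\le C_\alpha^{l+1}\,l!^2$ for all $l$. Let $\alpha\in\mathcal V$ have $\norm\alpha_2=1$. Consider the disjoint shells
\[
S_m=\{u\in\R^d:|u|^2=9^m(b+1)+\delta_m,\ 1\le\sigma\le2\},\qquad0\le m\le J+1.
\]
Let $\Phi_{1/3},\Phi_1,\Phi_3$ be the radial functions equal to $\alpha U_m,\alpha V_m,\alpha W_m$ on $S_m$, and to zero elsewhere. Define
\[
f=2\Re\big(E_{1/3}\Phi_{1/3}+E_1\Phi_1+E_3\Phi_3\big).
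\]
Since $8(b+1)$ is an even integer, $9^m(b+1)\equiv b+1$ modulo $2$. So, for $s=9^m(b+1)+\delta_m$ with $m\ge1$,
\[
e^{\pi i(b-s/3)}=\iota\,e^{-\pi i\delta_m/3},\qquad e^{\pi i(b-s)}=-e^{-\pi i\delta_m}.
\]
Thus \eqref{eq:W} and \eqref{eq:V} give
\[
\overline{\Phi_3^\flat(s)}=3^{-w}e^{\pi i(b-s/3)}\Phi_{1/3}^\flat(s/9),\qquad
\overline{\Phi_1^\flat(s)}=e^{\pi i(b-s)}\Phi_1^\flat(s).
\]
By \eqref{eq:chirp}, the Fourier transform exchanges $\Re E_{1/3}\Phi_{1/3}$ and $\Re E_3\Phi_3$, and fixes $\Re E_1\Phi_1$. Hence $\hat f=f$.

For $p\in\{\frac13,1,3\}$ we have $e^{3\pi ipn}=(-1)^n$. Therefore $\Re\sum_pc_pe^{\pi ipt}$ has triple zeros on $3\Z$ whenever
\begin{equation}\label{eq:moments}
\sum_p\Re c_p=\sum_pp\,\Im c_p=\sum_pp^2\Re c_p=0.
\end{equation}
By \eqref{eq:V} and \eqref{eq:U}, the triple $(U_m,V_m,W_m)$ satisfies \eqref{eq:moments} for $1\le m\le J$. These conditions are real-linear, so they pass to the Fourier transforms of radial functions. It follows that the shells $S_1,\dots,S_J$ contribute nothing to the data of $f$. The data of $f$ are those of $f_0+f_*$, where $f_0$ is the contribution of $S_0$ and $f_*$ is that of $S_{J+1}$.

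\smallskip
\noindent{\bf Step 3.} \emph{(The data).}
The shell $S_m$ has radius $\asymp3^m$ and thickness $\asymp1/L_m$, where $L_m=3^{2J-m}$. Let $\Phi$ be the restriction of one of the $\Phi_p$ to $S_m$. By Step 1 and the choice of $\alpha$,
\[
|\partial^\gamma\Phi|\le e^{O(J)}3^{-(J-m)^2}(CL_m)^{|\gamma|}\,|\gamma|!^2
\]
for all multi-indices $\gamma$. Integrating by parts and optimizing the number of integrations, we get
\begin{equation}\label{eq:decay}
|\partial^\gamma\hat\Phi(x)|\le e^{O(J)}3^{-(J-m)^2}e^{-c\sqrt{|x|/L_m}},\qquad|\gamma|\le4.
\end{equation}
Hence the data of $f_0$, weighted by $(1+n)^N$, are at most $e^{O(J)}3^{-J^2}$.

Let $r_0=3^{5J/4}$ and $r_1=3^{4J/3}$. By \eqref{eq:decay}, the weighted data of $f_*$ at the nodes $3n>r_0^2$ are at most $e^{O(J)}\exp(-c3^{J/8})$. Let $e$ consist of the data of $f_*$ at the nodes $3n\le r_0^2$, extended by zero. Then $\norm e_*\le e^{Cr_0}$.

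We apply Proposition \ref{prop:free} with $\epsilon=1$. The condition $e\in\mathcal E_1$ defines a subspace of $\mathcal V$ whose codimension is bounded independently of $J$. Apply the proposition to an orthonormal basis of this subspace and extend linearly. We obtain $\tilde f\in\Srad$, equal to its Fourier transform, with data $e$, and such that
\begin{equation}\label{eq:corr}
|\tilde f(x)|\lesssim e^{Cr_0-c|x|}\le e^{-c'r_1},\qquad|x|\ge r_1.
\end{equation}
The function $F=f-\tilde f$ depends linearly on $\alpha$. If $\dim\mathcal V$ was chosen large enough, some $\alpha$ of norm one gives $F\in\mathcal S_0$. We fix this $\alpha$. Then $\hat F=F$ and $[F]_N\le e^{O(J)}3^{-J^2}$. In view of \eqref{eq:corr}, it remains to prove that
\begin{equation}\label{eq:goal}
\mu:=\sup_{|x|\ge r_1}|f(x)|\ge3^{-J^2/4-o(J^2)}.
\end{equation}

\smallskip
\noindent{\bf Step 4.} \emph{(Separating the chirps).}
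Let $R=3^J$ and $\Phi_{-p}=\overline{\Phi_p}$. Then
\[
f^\flat(t)=\sum_{p=\pm1/3,\,\pm1,\,\pm3}e^{\pi ipt}\varphi_p(t),\qquad
\varphi_p(t)=\int\Phi_p(u)\cos\big(2\pi u_1\sqrt t\big)\,du.
\]
The $\varphi_p$ are entire, and the $\Phi_p$ are supported in $|u|\le CR$. So, for real $t_0\ge4r_1^2$ and complex $|t|\le2R$,
\[
|\varphi_p(t_0+t)|\le e^{O(J)+CR^2/r_1}=e^{o(R)}.
\]
We claim that
\begin{equation}\label{eq:filter}
\int_{-R}^Rf^\flat(t_0+t)\,e^{-\pi it/3}\,\frac{\sin(\pi t/3)}{\pi t}\,e^{-t^2/R}\,dt=e^{\pi it_0/3}\varphi_{1/3}(t_0)+O(e^{-cR}).
\end{equation}
Indent the path below $0$ and write the sine as a difference of exponentials. The term with index $p$ splits into two terms, containing the factors $e^{\pi i\omega t}$ with $\omega=p$ and $\omega=p-\frac23$. In all cases $|\omega|\ge\frac13$. Move the path to the other three sides of the rectangle of height $R/2$ in the half-plane where $e^{\pi i\omega t}$ decays. On these sides, $|e^{\pi i\omega t-t^2/R}|\le e^{-R/4}$. A residue at $0$ appears exactly when $\omega>0$. The two residues cancel if $p>\frac13$, and there are none if $p<\frac13$. For $p=\frac13$ there is one, which is the main term in \eqref{eq:filter}.

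The left-hand side of \eqref{eq:filter} is $O(J\mu)$. Writing $G=\hat\Phi_{1/3}$, we conclude that
\begin{equation}\label{eq:G}
\sup_{|x|\ge2r_1}|G(x)|\lesssim J\mu+e^{-cR}.
\end{equation}

\smallskip
\noindent{\bf Step 5.} \emph{(Separating the shells).}
Let $G_0$ be the Fourier transform of the restriction of $\Phi_{1/3}$ to $S_{J/2}$, and let $L=L_{J/2}=3^{3J/2}$. By \eqref{eq:size} and \eqref{eq:decay},
\[
\norm{G_0}_2=e^{O(J)}3^{-J^2/4},\qquad\norm G_2\le e^{O(J)},\qquad
\int|x|^{2J}|G_0|\le e^{O(J\log J)}L^{2J}3^{-J^2/4}.
\]
Poincar\'e's inequality on the shell gives $\norm{|x|G_0}_2\ge cL\norm{G_0}_2$. By H\"older's inequality, and because the Fourier transform of $|x|^{2J}G_0$ is supported in $S_{J/2}$,
\[
(cL)^{2J}\norm{G_0}_2^2\le\int|x|^{2J}|G_0|^2=\int|x|^{2J}G\,\overline{G_0}.
\]
Splitting the last integral at $|x|=2r_1$ and dividing by $L^{2J}\norm{G_0}_2$, we obtain
\[
3^{-J^2/4}\le e^{O(J)}(r_1/L)^{2J}+e^{O(J\log J)}\sup_{|x|\ge2r_1}|G(x)|.
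\]
Since $(r_1/L)^{2J}=3^{-J^2/3}$, the first term on the right can be absorbed. Together with \eqref{eq:G}, this proves \eqref{eq:goal}.
\end{proof}

\section{Proof of the main results}\label{sec:main}
A dilation of $f$ replaces $(\Lambda,M)$ by $(\Lambda/t,tM)$ for some $t>0$. It preserves the products of the densities, as well as the conclusions of Theorems A and B.

\begin{proof}[Proof of Theorem A]
After a dilation, both lower densities exceed $1$. Suppose first that $[f]_0=0$. Then the last term in \eqref{eq:mom} vanishes. Summing over $s$ and using radial symmetry, we find that $e^{c|x|^2}f$ and $e^{c|x|^2}\hat f$ are square integrable for some $c>0$. As $f$ and $\hat f$ have bounded gradients, they also have pointwise Gaussian decay. By Proposition \ref{prop:gauss}, $f=0$.

If $(\Lambda,M)$ is not a sampling pair, there are $f_\nu\in\Srad$ with $\norm{f_\nu}_2+\norm{f_\nu}_\infty=1$ and $[f_\nu]_\nu\to0$. By \eqref{eq:mom}, for each $s$ the norms $\norm{|x|^sf_\nu}_2+\norm{|\xi|^s\hat f_\nu}_2$ are bounded in $\nu$. So $(f_\nu)$ is bounded in the Schwartz space, and a subsequence converges there. Its limit $f$ is non-zero and satisfies $[f]_0=0$, which is impossible.
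\end{proof}

\begin{proof}[Proof of Theorem B]
After a dilation, both upper densities are less than $1$, and Proposition \ref{prop:nec} applies.
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $e$ and $e'$ be the data prescribed for $f$ and $\hat f$. Suppose that $(e+\epsilon e')/2\in\mathcal E_\epsilon$ for both signs $\epsilon$, which amounts to finitely many linear conditions. The sum of the two functions provided by Proposition \ref{prop:free} attains these data. The remaining assertion in (i) is Proposition \ref{prop:gauss}, because $D^-(\Lambda_{k,k})=1$. Part (ii) follows from Proposition \ref{prop:fail}, since $\norm F_\infty/[F]_N\to\infty$ as $J\to\infty$.
\end{proof}

\appendix
\section{The Fourier transform of a chirp}
We prove \eqref{eq:chirp}. For $p>0$, the distributional Fourier transform of $e^{\pi ip|x|^2}$ is $p^{-w}e^{\pi ib}e^{-\pi i|\xi|^2/p}$. Convolving with $\Phi$ and substituting $u=pv$, we obtain
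\begin{align*}
\widehat{E_p\Phi}(\xi)&=p^{-w}e^{\pi ib}\int e^{-\pi i|\xi-u|^2/p}\,\Phi(u)\,du\\
&=e^{-\pi i|\xi|^2/p}\int e^{2\pi i\xi\cdot v}\,p^we^{\pi i(b-p|v|^2)}\Phi(pv)\,dv.
\end{align*}
With $\Psi$ as in \eqref{eq:chirp}, the last integral is $\int e^{2\pi i\xi\cdot v}\,\overline{\Psi(v)}\,dv=\overline{\hat\Psi(\xi)}$.

\end{document}
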